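\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\newtheorem{corlet}[theoremlet]{Corollary}
\newtheorem*{msr}{Maximal Symmetry Rank Conjecture for Almost Non-negative Curvature}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\up}{{\Uparrow}}
\DeclareMathOperator{\diam}{diam}
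\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Almost Isotropy-Maximal Manifolds]{Almost Isotropy-Maximal Manifolds of Almost Non-negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed, simply connected Riemannian $n$-manifold with $\sec\cdot\diam^2\geq-\varepsilon(n)$ and an isometric, almost isotropy-maximal torus action is equivariantly diffeomorphic to the quotient of a product of spheres by a free linear torus action. This extends the classification theorems of Wiemeler, of Escher and Searle, and of Dong, Escher, and Searle from non-negative to almost non-negative curvature, in every dimension. In particular, such an action preserves a metric of non-negative curvature.
\end{abstract}
\maketitle

\section{Introduction}

A closed manifold is \emph{almost non-negatively curved} if, for every $\varepsilon>0$, it has a metric with $\sec\cdot\diam^2\geq-\varepsilon$. These are the manifolds that collapse to a point under a lower curvature bound. Few obstructions to such metrics are known, so it is natural to follow the Grove Symmetry Program and ask that the metrics be invariant under a large torus.

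The isotropy groups of an effective $T^k$-action on $M^n$ have dimension at most $n-k$. The action is \emph{isotropy-maximal} if this bound is attained, and \emph{almost isotropy-maximal} if some isotropy group has dimension at least $n-k-1$. For closed, simply connected manifolds of non-negative curvature these actions are understood. Wiemeler \cite{Wie} treated torus manifolds, Escher and Searle \cite{ES} treated all isotropy-maximal actions, and Dong, Escher, and Searle \cite{DES} treated almost isotropy-maximal actions. In each case the manifold is equivariantly diffeomorphic to a free linear torus quotient of a product of spheres. The proofs rest on the disk bundle decomposition of Spindeler \cite{Spi}, which comes from the soul construction and is lost once some negative curvature is allowed.

In almost non-negative curvature, the published classification results that we know of concern actions of small cohomogeneity. Harvey and Searle \cite{HS} classified torus actions in dimension four. Grove, Wilking, and Yeager \cite{GWY} proved rational ellipticity in cohomogeneity two. Recently Bartel \cite{Ba} classified $T^{n-2}$-actions, which occur only for $n\leq 6$. See also Wiemeler \cite{Wie2} for results on fundamental groups.

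In this paper we extend the main theorem of \cite{DES} to almost non-negative curvature, with no restriction on the dimension or the cohomogeneity and with no loss in the conclusion. Our substitute for the disk bundle decomposition is the following result. Here a \emph{characteristic submanifold} is a codimension two component of the fixed point set of a circle subgroup.

\begin{theoremlet}\label{handles}
For each $n$ there is an $\varepsilon(n)>0$ with the following property. Let $T^k$ act isometrically and effectively on a closed, connected Riemannian manifold $M^n$ with
\begin{equation}\label{ann}
\sec(M)\cdot\diam(M/T^k)^2\geq-\varepsilon(n).
\end{equation}
Suppose that $s\geq1$ characteristic submanifolds have a point in common. Then the complement of a regular neighborhood of all the characteristic submanifolds is built from equivariant handles of index at most $n-k-s$.
\end{theoremlet}

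Since $\diam(M/T^k)\leq\diam(M)$, Condition \eqref{ann} is implied by $\sec\cdot\diam(M)^2\geq-\varepsilon(n)$. We can now state our main result.

\begin{theoremlet}\label{main}
For each $n\geq1$ there is an $\varepsilon(n)>0$ with the following property. Let $T^k$ act isometrically, effectively, and almost isotropy-maximally on a closed, simply connected Riemannian manifold $M^n$ satisfying \eqref{ann}. Set $d=0$ if the action is isotropy-maximal, and $d=1$ otherwise. Then the following hold:
\begin{enumerate}
\item $(n-d)/2\leq k\leq\lfloor 2n/3\rfloor-d$;
\item $M$ is equivariantly diffeomorphic to $\cZ^m/T'$, where $T'$ is a torus acting freely and linearly on
\[
\cZ^m=\prod_i S^{2p_i}\times\prod_j S^{2q_j-1},\qquad p_i,q_j\geq2,\qquad n\leq m\leq 3(n-k-d);
\]
\item if $d=1$, the action extends to a smooth, effective, locally standard, isotropy-maximal $T^{k+1}$-action.
\end{enumerate}
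\end{theoremlet}

In Part 2, $T'$ lies in a maximal torus $\mathbb T$ of $\prod SO(2p_i+1)\times\prod SO(2q_j)$, and $T^k$ acts as a subtorus of $\mathbb T/T'$. The round metrics induce an invariant metric of non-negative curvature on $\cZ/T'$, so we obtain the following.

\begin{corlet}\label{equiv}
An almost isotropy-maximal torus action on a closed, simply connected manifold preserves almost non-negatively curved metrics if and only if it preserves a non-negatively curved metric. In that case the manifold is rationally elliptic.
\end{corlet}

\begin{remark}
Theorem \ref{main} fails if the isotropy condition is weakened by one more dimension. The standard $T^2$-action on $SU(3)/SO(3)$ has an isotropy group of dimension $1=n-k-2$, but $\pi_2(SU(3)/SO(3))\cong\Z_2$, whereas $\pi_2(\cZ/T')$ is torsion-free. It also fails for Ricci curvature: the connected sum of three copies of $\C P^2$ has a metric of positive Ricci curvature with an isometric $T^2$-action \cite{BM}.
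\end{remark}

Bartel \cite{Ba} proposed the following extension of a conjecture stated in \cite{ES}.

\begin{msr}
Let $T^k$ act effectively on a closed, simply connected manifold $M^n$, preserving almost non-negatively curved metrics. Then $k\leq\lfloor2n/3\rfloor$. If equality holds, $M$ is equivariantly diffeomorphic to a quotient $\cZ/T'$ as above with $\dim T'\leq(2n\bmod 3)$.
\end{msr}

If $k=\lfloor 2n/3\rfloor$ in Theorem \ref{main}, then $d=0$ and $\dim T'=m-n\leq2n-3k$. This gives one more consequence.

\begin{corlet}
The conjecture above holds for almost isotropy-maximal actions.
\end{corlet}

The proof of Theorem \ref{main} does not use the classification results of \cite{ES, DES}, so it gives a new proof of them. We cut $M$ along its characteristic submanifolds and attach infinite product collars. Distance functions from far points in the collars are almost concave, and combining them as in Perelman's construction of strictly concave functions \cite{Per} gives Theorem \ref{handles}. That this construction controls Morse indices under collapse was observed by Kapovitch \cite{Kap2}. For $d=0$, it follows at once that every face of the orbit space is a standard disk, also in dimension four.

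The case $d=1$ has two further difficulties. First, the action can have singular orbits away from the characteristic submanifolds. Second, Theorem \ref{handles} allows a face of the orbit space to be a $4$-ball whose boundary is divided into three solid tori by the Hopf map. We exclude this by a blow-up argument, in the spirit of Yamaguchi's rescaling method \cite{Yam}.

\subsection{Organization}
Section \ref{s2} collects background material. In Section \ref{s3} we attach the collars and prove Theorem \ref{handles}. Section \ref{s4} contains the blow-up argument. In Section \ref{s5} we determine the faces of the orbit space, and in Section \ref{s6} we prove Theorem \ref{main}.

\section{Preliminaries}\label{s2}

\subsection{Torus Actions}
We write $T=T^k$. Actions are smooth and effective, and diffeomorphisms of $T$-manifolds are equivariant. We denote by $T_x$ the isotropy group of $x$, by $\ft_x$ its Lie algebra, and by $\nu_x$ the normal space to the orbit. An orbit is \emph{singular} if $\dim T_x>0$. We use the slice theorem and the uniqueness of invariant collars and tubular neighborhoods freely; see \cite{Br}.

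A \emph{tube} is a $T$-manifold $T\times_HD(V)$, where $D(V)$ is the unit disk of a representation of $H\subset T$. We call $T/H$ its \emph{core} and $H$ its \emph{core isotropy}. A \emph{handle of index $j$} is $T\times_H(D(V_-)\times D(V_+))$, with $\dim V_-=j$, attached along $T\times_H(S(V_-)\times D(V_+))$. Invariant Morse functions are $C^2$-dense among invariant functions, and they give handle decompositions \cite{Was}. Statements about tubes and handles are always meant after rounding corners.

Let $F\subset M$ be a characteristic submanifold, fixed by the circle $C_F$. Distinct characteristic submanifolds have orthogonal normal planes wherever they meet. Replacing each of them in turn by its normal circle bundle gives a compact $T$-manifold with corners $W$, diffeomorphic to the complement in Theorem \ref{handles}. Its facets are embedded and correspond to the characteristic submanifolds. No circle has a fixed point component of codimension two in $W$.

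Where several facets meet, the product of their circles acts freely, and $M$ is recovered by collapsing the $C_F$-orbits in each facet $F$. By uniqueness of collars, applied to one facet at a time, $W$ and the circles $C_F$ determine $M$ up to equivariant diffeomorphism.

A \emph{face} is $W$ itself or a component of an intersection of facets. We write $W_Q$ for a face and $Q$ for its orbit space, which we also call a face. The \emph{dimension} of a face always means $\dim Q$.

\subsection{Lunes and Simplices}
Let $\Delta^a=S^{2a+1}/T^{a+1}$ and $\Sigma^b=S^{2b}/T^b$, with $a\geq1$ and $b\geq2$. A \emph{product polytope} is a finite product of such spaces. We need the three-dimensional case of \cite[Proposition 4.5]{Wie}; see also \cite[Section 3]{GoW}.

\begin{proposition}\cite{Wie}\label{five}
A trivalent decomposition of $S^2$ into embedded polygons with at most four sides is the boundary of one of $\Delta^3$, $\Sigma^3$, $\Delta^2\times\Delta^1$, $\Sigma^2\times\Delta^1$, $(\Delta^1)^3$.
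\end{proposition}

\subsection{Tools from Comparison Geometry}
We write $|xy|$ for the distance between the orbits of $x$ and $y$. We use the following standard facts.

\begin{itemize}
\item[(F1)] On a compact set, an invariant semiconcave function can be uniformly approximated by smooth invariant functions whose gradients are arbitrarily close to convex combinations of its supergradients at nearby points \cite{GrW}.

\item[(F2)] Let $g^t_1,\dots,g^t_m$ be a smooth family of invariant functions such that the sets $K_t=\{g^t_j\leq0\text{ for all }j\}$ lie in a fixed compact set. Suppose that at each point of $K_t$ the gradients of those $g_j^t$ that vanish there are linearly independent. Then the $K_t$ are manifolds with corners, carried to one another by an equivariant ambient isotopy.

\item[(F3)] The fundamental group of an $m$-dimensional Alexandrov space with curvature $\geq-1$ and diameter $\leq1$ is generated by a number of elements bounded in terms of $m$. This is Gromov's short basis argument \cite{Gro}, which uses only triangle comparison.

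\item[(F4)] Let pointed complete Riemannian $m$-manifolds with $\sec\geq-1$ converge to an $m$-dimensional space $Y$. Then the Gromov--Hausdorff approximations may be taken to be open embeddings on any given ball of $Y$ (Perelman's Stability Theorem \cite{Kap3}). Moreover, all spaces of directions of $Y$ are homeomorphic to spheres \cite{Kap1}.

\item[(F5)] On a complete non-negatively curved Alexandrov space, the gradient flow of a Lipschitz concave function $b$ is $1$-Lipschitz, and $\langle\nabla b,v\rangle\geq db(v)$ for all $v$ \cite{Pet}. If $b$ attains its maximum, the flow gives a deformation retraction onto the maximum set.

\item[(F6)] A closed convex subset with empty interior in an Alexandrov space has strictly smaller dimension. Indeed, strainer maps are open, and locally injective in the top dimension \cite{BGP}.
\end{itemize}

\section{Chambers and the Proof of Theorem \ref{handles}}\label{s3}

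\subsection{Chambers}
All manifolds below have dimension at most $n$.

\begin{definition}[{\bf Chamber}]
A \emph{$\kappa$-chamber} is a compact, connected $T$-manifold with corners $W$, with embedded facets and an invariant metric, such that $\sec\geq-\kappa^2$, $\diam(W/T)\leq1$, and the metric is a product $W_Q\times[0,\tau)^j$ near each face of codimension $j$. We denote by $W_\infty$ the complete manifold obtained by attaching $W_Q\times[0,\infty)^j$ to each such face.
\end{definition}

We take $\kappa>0$ small in terms of $n$, and write $o(1)$ for a quantity that tends to $0$ with $\kappa$, uniformly over all $\kappa$-chambers. Because of the product structure, $T$ acts effectively on each face.

\begin{lemma}\label{collar}
If $M$ is closed and connected, $\sec(M)\geq-\kappa^2$ and $\diam(M/T)\leq1/2$, then $W$ has a metric making it a $2\kappa$-chamber.
\end{lemma}

\begin{proof}
We treat one characteristic submanifold $F$ at a time, each time with an arbitrarily small loss in the two bounds. In polar coordinates of small radius $\tau$ about $F$, the metric is $dt^2+g_t+\ell_t^2\theta_t^2$. Here $g_t$ is a metric on $F$, $\ell_t$ is a function on $F$, and $\theta_t$ is a connection on the normal circle bundle. Both $g_t$ and $\theta_t$ are smooth up to $t=0$, and they are even in $t$ because $-1\in C_F$.

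Choose $\varphi:[0,\tau]\to[0,1]$ equal to $0$ near $0$ and to $1$ on $[\tau/2,\tau]$, with $|t\varphi'|+|t^2\varphi''|$ small. Replace $(g_t,\ell_t,\theta_t)$ by
\[
\varphi\cdot(g_t,\ell_t,\theta_t)+(1-\varphi)\cdot(g_0,1,\theta_0).
\]
This is a metric on the manifold cut along $F$, and it is a product near the new facet.

The metrics $dt^2+g_t$ and $dt^2+g_0$ on $F\times[0,\tau]$ satisfy the lower curvature bound, the first by O'Neill's formula and the second because $F$ is totally geodesic. They agree to first order along $F$. So the curvature tensor of the new $C_F$-quotient metric is a convex combination of theirs, up to an error as small as we please.

Now shrink the $C_F$-orbits by a Cheeger deformation. This does not change the orbit space, and it preserves the lower curvature bound outside the $\tau$-neighborhood. On that neighborhood $C_F$ acts freely, so the curvature tensor converges to that of the product of the quotient with a line. All of these steps preserve the product structure near facets that were constructed earlier.
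\end{proof}

\begin{lemma}\label{diam}
After rescaling by a factor bounded in terms of $n$, every face of a chamber is a chamber. So is the double of a chamber along a union of disjoint facets.
\end{lemma}

\begin{proof}
Doubling at most doubles the diameter, so it suffices to show that $\diam(F/T)<40$ for each facet $F$. Otherwise $F/T$ contains three points at mutual distance at least $20$. The points at height $10$ above them in the collar have mutual distance at least $20$ in $W_\infty/T$. They lie at distance between $10$ and $11$ from any point of $W/T$. For small $\kappa$ all three comparison angles at such a point exceed $2\pi/3$, which is impossible.
\end{proof}

We perform these operations a bounded number of times, and will not mention the rescaling again.

Each facet $F$ extends to a hypersurface of $W_\infty$. Let $u_F$ be the signed distance from this hypersurface, positive on the side of $W$. Let $\up_F(y)$ be the set of initial directions of rays from $y$ along which $u_F$ decreases at unit speed. Such rays exist: go to the hypersurface along a shortest path and continue into the collar. The set $\up_F(y)$ is $T_y$-invariant and upper semicontinuous in $y$, and
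\[
d_yu_F(w)=-\max\{\langle v,w\rangle: v\in\up_F(y)\}.
\]

\begin{lemma}\label{obtuse}
Fix $R>0$, and let $y\in W_\infty$ lie within distance $R$ of $W$.
\begin{enumerate}
\item $u_F(\exp_yw)\leq u_F(y)-\langle v,w\rangle+\frac\kappa2|w|^2$ for all $w$ and all $v\in\conv\up_F(y)$.
\item If $F\neq F'$, $v\in\up_F(y)$ and $v'\in\up_{F'}(y)$, then $\langle v,v'\rangle\leq o(1)$.
\item If $y$ lies in a closed, totally geodesic submanifold $N\subset W$, then $\up_F(y)$ is within $o(1)$ of the normal space of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma$ is one of the rays above, then $u_F\leq u_F(y)-\Lambda+\dist(\cdot,\gamma(\Lambda))$, with equality at $y$. Hessian comparison with $\Lambda\to\infty$ shows that $u_F''\leq\kappa$ along geodesics, which gives Part 1.

It follows that if $u_F\geq-R$ along the geodesic $\exp_y(tw)$, $t\geq0$, with $|w|=1$, then $\langle v,w\rangle\leq\sqrt{2\kappa(2R+1)}$. This applies to geodesics of $N$. It also applies to the rays for $F'$, since these do not go deeper into the collar of $F$ than $y$.
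\end{proof}

\begin{lemma}\label{indep}
Fix $R,\beta>0$ and let $\kappa$ be small. Let $x\in W$, $0<|xy|\leq R$, and $\rho_F=u_F(x)-u_F$. For each facet $F$ with $\rho_F(y)\geq\beta|xy|$, choose $w_F\in\conv\up_F(y)$. Then the $w_F$ are linearly independent.
\end{lemma}

\begin{proof}
Let $\zeta$ be the direction of a shortest path from $y$ to the orbit of $x$. By Part 1 of Lemma \ref{obtuse}, $\langle w_F,-\zeta\rangle\geq\beta/2$ for these $F$. A linear relation can be written as $z=\sum_Ia_Fw_F=\sum_Ja_Fw_F$, with $I\cap J=\emptyset$, $a_F\geq0$ and $\sum a_F=1$. Taking the inner product of the two expressions gives $|z|^2\leq o(1)$. Pairing with $\zeta$ gives $|z|\geq\beta/4$, a contradiction.
\end{proof}

By upper semicontinuity, the conclusion persists on compact sets for the gradients of smoothings $\tilde\rho_F$ chosen as in (F1). We always choose smoothings close enough for this to hold.

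\subsection{The Proof of Theorem \ref{handles}}
By Lemma \ref{collar}, Theorem \ref{handles} is a consequence of the next result.

\begin{theorem}\label{morse}
Let $W$ be a $\kappa$-chamber with a face of codimension $s\geq1$ and dimension $d$. Then the following hold:
\begin{enumerate}
\item every face of $W$ is built from handles of index at most $d$; and
\item every closed, invariant, totally geodesic submanifold of $W$ has cohomogeneity at most $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a symmetric bilinear form at $x$ \emph{admissible} if its trace on every $(d+1)$-dimensional subspace of $\nu_x$ is negative. The admissible forms make up an invariant, fiberwise convex set. This set is open, because the vectors normal to the orbits form a closed set. We construct a smooth invariant function on $W$ with admissible Hessian.

Let $q$ be a point with trivial isotropy in the given face. Fix $\theta>0$, and choose a maximal $\theta$-separated set $\{\zeta_\alpha\}$ of unit vectors in $[0,\infty)^s$. Put $\Lambda=\kappa^{-1/2}$ and $q_\alpha=(q,\Lambda\zeta_\alpha)\in W_\infty$. The collar coordinates define a $1$-Lipschitz map to Euclidean space. Hence $|q_\alpha q_{\alpha'}|\geq\Lambda\theta$ for $\alpha\neq\alpha'$, and $\Lambda\leq|xq_\alpha|\leq\Lambda+1$ for $x\in W$. Set
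\[
f(x)=\sum_\alpha\varphi(|xq_\alpha|-\Lambda),\qquad\varphi(t)=2t-t^2/2 .
\]

Fix $x\in W$, and let $v_\alpha\in\nu_x$ be the direction of a shortest path to the orbit of $q_\alpha$. Replace each $v_\alpha$ by the point of its $T_x$-orbit closest to $v_1$. Then all the $v_\alpha$ are orthogonal to $\ft_xv_1$. The latter space has dimension $\dim T_x$, because $q_1$ has trivial isotropy.

By Toponogov's theorem the $v_\alpha$ are $\theta/2$-separated. There are at least $c\,\theta^{1-s}$ of them, and at most $C\theta^{2-s}$ can lie within $\theta$ of a subspace of dimension $s-1$. Here $c$ and $C$ depend only on $n$. So we can fix $\theta=\theta(n)$ such that the form $\sum_\alpha\langle v_\alpha,\cdot\rangle^2$ has at least $s$ eigenvalues $\geq\theta^2$.

Use the distance from the midpoint of each path as an upper support function for the distance from the orbit of $q_\alpha$. This gives a smooth upper support function $\phi$ for $f$ at $x$, with Hessian at most $o(1)-\sum\langle v_\alpha,\cdot\rangle^2$.

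Choose $h_1,\dots,h_l\in T_x$ such that the span of the vectors $h_jv_1-v_1$ contains $\ft_xv_1$. Let $\phi_j$ be the support function obtained by using $h_jv_1$ in place of $v_1$. Since $\min(a,b)=\frac12(a+b)-\frac12|a-b|$, the function
\[
\tfrac12\phi+\tfrac1{2l}\textstyle\sum_j\phi_j-N\sum_j(\phi-\phi_j)^2
\]
is an upper support function for $f$ at $x$, for every $N>0$. For large $N$, its Hessian is at most $o(1)$ everywhere. It is at most $-\theta^2/2+o(1)$ on a subspace of $\nu_x$ of dimension $s+\dim T_x$. Since $\dim\nu_x=s+d+\dim T_x$, this Hessian is admissible.

We now smooth as in Richberg \cite{Ri}. Perturb the support function at $x$ so that it is smaller than $f$ at $x$, is larger than $f$ on the boundary of a small ball, and has admissible Hessian on that ball. Finitely many of the sets where these functions are smaller than $f$ cover $W$. A regularized minimum of the corresponding functions is smooth. Its Hessian is a convex combination of admissible forms plus a negative semidefinite form, so it is admissible. Averaging over $T$ gives the desired function, which we again call $f$.

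The restriction of $f$ to an invariant, totally geodesic submanifold has admissible Hessian. Looking at its minimum proves Part 2.

For Part 1, restrict $f$ to a face and add $\sum\psi(u_F)$, summed over the facets of that face. Here $\psi$ is concave, very steep at $0$, and constant outside a small neighborhood of $0$. The Hessian remains admissible, since $u_F$ is affine near $F$, and the gradient now points inward along the boundary. A nearby invariant Morse function has at most $d$ ascending directions at each critical orbit. Its negative gives the handle decomposition.
\end{proof}

\subsection{Handles of Index at Most One}
Let $W$ be connected and built from handles of index at most one. A handle for which $V_-$ is a non-trivial representation can be traded for a $0$-handle together with a $1$-handle whose $V_-$ is trivial. We can then slide all $1$-handles so that they are attached to $0$-handles.

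This gives a graph $\mathcal G$. Its \emph{nodes} $v$ are the $0$-handles, with groups $H_v$, and its \emph{links} $e$ are the $1$-handles, with groups $H_e$ contained in the groups of their ends. If $e$ joins $v$ to a different node and $H_e=H_v$, then the handles $v$ and $e$ cancel. We assume that all such cancellations have been made.

The manifold $W$ deformation retracts equivariantly onto the corresponding graph of orbits. So $W/T\simeq\mathcal G$, and for each subgroup $L$ this equivalence identifies $W^L/T$ with a subgraph, up to homotopy.

\begin{lemma}\label{tube}
Let $W$ be as above. Suppose that $O$ is an orbit such that $\pi_1(O)\to\pi_1(W)$ is onto, and such that $O$ lies in every component of $W^L$, for every non-trivial subtorus $L$. Then $W$ is a tube whose core isotropy is the isotropy group of $O$.
\end{lemma}

\begin{proof}
The map $\pi_1(W)\to\pi_1(W/T)$ is onto, so $\mathcal G$ is a tree. Deform $O$ equivariantly into a node $v_0$. Suppose that $\mathcal G$ has a leaf $v\neq v_0$, with link $e$. The component of the fixed point set of $H_v^0$ through $v$ contains $O$. So it contains $v_0$, and hence $e$. Thus $H_v/H_e$ is finite and non-trivial.

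By van Kampen's theorem, $\pi_1(W)$ surjects onto $\pi_1(T/H_v)/\pi_1(T/H_e)\cong H_v/H_e$ by a homomorphism that is trivial on $\pi_1(O)$. This is a contradiction, so $W$ is a tube. The same reasoning shows that the isotropy group of $O$ has finite index in $H_{v_0}$, and then that this index is one.
\end{proof}

\section{A Four-Dimensional Obstruction}\label{s4}

In this section the torus is trivial.

\begin{theorem}\label{hopf}
For small $\kappa$, there is no simply connected four-dimensional $\kappa$-chamber with exactly three facets, none of which is simply connected.
\end{theorem}

Suppose instead that there is a sequence of such chambers $X$ with $\kappa\to0$. We suppress the index of the sequence and pass to subsequences freely. Let $F_1,F_2,F_3$ be the facets, with functions $u_j$ and sets of directions $\up_j$ on $X_\infty$.

\subsection{Step 1: A common almost maximum}
We claim that there are a point $x_1\in X$ and vectors $w_j\in\conv\up_j(x_1)$ with
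\begin{equation}\label{pair}
|w_1|+|w_2+w_3|=o(1).
\end{equation}

Suppose that a vector field $\xi$ on $X$ points outward along $F_1$, points inward along $F_2$ and $F_3$, and satisfies $\langle\xi,v_1-v_2-v_3\rangle>0$ for all $v_j\in\up_j$. Then $u_2+u_3-u_1$ increases at a definite rate along $\xi$, so the flow deformation retracts $X$ onto $F_1$. This is impossible, because $\pi_1(F_1)\neq1$.

The conditions on $\xi$ are open and convex, so they must be inconsistent at some point $x_1$. By convex separation,
\[
(\lambda+\mu_1)w_1=(\lambda+\mu_2)w_2+(\lambda+\mu_3)w_3
\]
for some $w_j\in\conv\up_j(x_1)$ and non-negative numbers with $\lambda+\sum\mu_j=1$. Here $\mu_j=0$ unless $x_1\in F_j$, in which case $w_j$ is the outer unit normal. By Part 2 of Lemma \ref{obtuse}, both sides are $o(1)$.

If $x_1\in F_1$, then $\lambda+\mu_1=o(1)$. This is incompatible with the right side being small, as the unit normals are orthonormal. For the same reason $x_1\notin F_2\cap F_3$. If $x_1\in F_2$, comparing lengths on the right side gives $\mu_2=o(1)$, and likewise for $F_3$. So $\lambda=1-o(1)$, which proves \eqref{pair}.

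Define $x_2$ and $x_3$ by permuting the indices. Put
\[
x=x_1,\qquad r_0=\max_j|xx_j|,\qquad\rho_j=u_j(x)-u_j,\qquad U=u_1+u_2+u_3.
\]
By \eqref{pair} and Part 1 of Lemma \ref{obtuse}, neither $u_j$ nor $U-u_j$ exceeds its value at $x_j$ by more than $o(1)|x_jy|$ at a point $y$ within bounded distance. Hence the three numbers $U(x_j)$ agree up to $o(1)r_0$. It follows that $u_j(x_i)=u_j(x_j)+o(1)r_0$ for all $i,j$. Therefore, within bounded distance,
\begin{equation}\label{nearmax}
\rho_j(x_i)=o(1)r_0,\qquad\rho_j(y)\geq-o(1)(r_0+|xy|).
\end{equation}

\subsection{Step 2: The choice of scale}
Let $0<r\leq2$ and $r\geq r_0$, and let $(Y,x)$ be a limit of the spaces $(X_\infty,x)$ rescaled by $1/r$. Then $Y$ has non-negative curvature. By \eqref{nearmax} and Lemma \ref{obtuse}, the functions $\rho_j/r$ converge to convex, $1$-Lipschitz functions $\rho_j\geq0$ that vanish at $x$ and have the following property.

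\begin{itemize}
\item[(R)] For each $j$, every point is the origin of a ray along which $\rho_j$ increases at unit speed and the other two functions do not increase.
\end{itemize}

For $J\subset\{1,2,3\}$, let $Y_J$ be the convex set where $\rho_j=0$ for all $j\in J$. By (R), $Y_{J\cup\{j\}}$ has empty interior in $Y_J$ whenever $j\notin J$. So (F6) gives
\begin{equation}\label{dims}
\dim Y_{123}+3\leq\dim Y_{12}+2\leq\dim Y_1+1\leq\dim Y\leq4,
\end{equation}
and similarly for any permutation of the indices.

It follows that there is a $\beta\in(0,1/4)$ with the following property, far enough along the sequence. If $r_0\leq r\leq2$ and some point $y$ with $|xy|=r>0$ has $\max_j\rho_j(y)\leq\beta r$, then $\vol B(x,r)\geq\beta r^4$. Otherwise a diagonal sequence would give a collapsed limit in which $Y_{123}$ has more than one point, contradicting \eqref{dims}.

Now fix
\[
r=\max\{|xy|:\max\nolimits_j\rho_j(y)\leq\beta|xy|\}.
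\]
In the collars we have $\max_j\rho_j(y)\geq(|xy|-1)/\sqrt3$, so $r\leq2$. By \eqref{nearmax}, $r\geq r_0$. If $r=0$, we replace it by a positive number so small that $\vol B(x,r)\geq\beta r^4$. In either case the limit $Y$ at scale $r$ is four-dimensional, and
\begin{equation}\label{proper}
\max\nolimits_j\rho_j(y)\geq\beta|xy|\qquad\text{whenever }|xy|>r .
\end{equation}
In particular, $Y_{123}$ is compact.

\subsection{Step 3: The topology of the limit}
We claim that $Y$ is simply connected, while some component of $Y\setminus Y_3$ is not.

Let $K(t_1,t_2,t_3)=\{\tilde\rho_j\leq t_j\text{ for all }j\}$, and let $F_3(t_1,t_2,t_3)$ be its face $\tilde\rho_3=t_3$. If $\tau=\max t_j\geq r$, then this set lies in $B(x,2\tau/\beta)$ by \eqref{proper}. So Lemma \ref{indep} and (F2) apply as long as $\tau\geq r$, $\tau$ is bounded, and $\min t_j/\tau$ is bounded away from zero.

The set $K(2,2,2)$ is $X$ with finite collars attached. Hence $K(t,t,t)\cong X$ and $F_3(t,t,t)\cong F_3$ for $t\geq r$. Every loop in $B(x,t/2)$ therefore contracts in $B(x,2t/\beta)$. By (F4), $Y$ is simply connected.

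Suppose that all components of $Y\setminus Y_3$ are simply connected. Since $Y$ is a manifold, all loops in the compact set $\{\rho_3\geq1/2\}\cap\overline B(x,3/\beta)$ contract in a fixed compact subset of $Y\setminus Y_3$. By (F4), there are then $0<\delta<1<N$ such that, far enough along the sequence, all loops in $F_3(r,r,r)$ contract in
\[
\Omega=\{\tilde\rho_1\leq Nr,\ \tilde\rho_2\leq Nr,\ \delta r\leq\tilde\rho_3\leq Nr\}.
\]
But Lemma \ref{indep} shows that $\Omega\cong F_3(Nr,Nr,r)\times[0,1]$, and that the nested sets $F_3(t,t,r)$, $r\leq t\leq Nr$, are isotopic. So $F_3(r,r,r)\subset\Omega$ is a homotopy equivalence. This contradicts $\pi_1(F_3)\neq1$ and proves the claim.

\subsection{Step 4: The contradiction}
Let $b=-\rho_1-\rho_2$, and let $v$ be the direction of a ray as in (R) for $j=3$. By the first variation formula and (F5),
\[
d\rho_3(\nabla b)\geq\langle\nabla b,v\rangle\geq db(v)\geq0 .
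\]
So the gradient flow of $b$ deformation retracts $Y$ onto $Y_{12}$, and $Y\setminus Y_3$ onto $Y_{12}\setminus Y_{123}$. Likewise $Y_{123}$ is a deformation retract of $Y$. By \eqref{dims} it is a point or a segment.

By Step 3, $Y_{12}$ is simply connected and some component of $Y_{12}\setminus Y_{123}$ is not. Hence $Y_{12}$ is a surface, and the connected set $Y_{123}$ misses its boundary. The same holds for $Y_{13}$. By \eqref{dims}, $\dim Y_1=3$.

Let $p$ be an endpoint of $Y_{123}$, or its only point. Then $\Sigma_pY_{12}$ and $\Sigma_pY_{13}$ are simple closed geodesics in the surface $\Sigma_pY_1$, which has curvature $\geq1$. They are distinct, by (R). The surface embeds in $\Sigma_pY\cong S^3$, so it is not $\R P^2$. Doubling it if it is a disk, we may regard the two geodesics as lying on a $2$-sphere.

If they were disjoint, they would bound a locally convex annulus with curvature $\geq1$, which cannot have infinite fundamental group. Since geodesics do not branch, they cross wherever they meet. So they meet in at least two points.

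The tangent cone $\Tan_pY$, with the functions $d_p\rho_j$, again satisfies (R) and hence \eqref{dims}. The common zero set of these functions is thus a convex cone of dimension at most one containing two rays. So it is a line $\R\xi$. By the splitting theorem, $\Tan_pY_{12}$ and $\Tan_pY_{13}$ are two distinct planes through this line, and $\Tan_pY_1=\R^3$.

Choose distance coordinates for $Y_1$ near $p$, differentiable at $p$, such that the first two are distance coordinates for $Y_{12}$. In this chart $Y_{12}$ is the graph of a continuous function, tangent at $p$ to $\Tan_pY_{12}$. Let $e\in\Tan_pY_{13}$ be a unit vector orthogonal to $\xi$, and fix a small $\eta>0$. For small $t$, points of $Y_{13}$ approximating $t(\xi+\eta e)$ and $t(\xi-\eta e)$ lie on opposite sides of the graph. A shortest path between them lies in $Y_{13}$, so it meets $Y_{123}$ near $t\xi$.

The same argument applies to $-\xi$. Thus $Y_{123}$ has two directions at $p$, contrary to the choice of $p$. This proves Theorem \ref{hopf}.\qed

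\section{The Faces of the Orbit Space}\label{s5}

From now on $M$ is as in Theorem \ref{main}, $W$ is the chamber given by Lemma \ref{collar}, and $X=W/T$. All faces of $W$ are orientable. Since $M$ is simply connected, $\pi_1(W)$ is normally generated by orbits of the circles $C_F$. These classes are central, so
\begin{equation}\label{pi1}
\pi_1(T)\to\pi_1(W)\ \text{ is onto.}
\end{equation}
In particular $X$ is simply connected.

Let $s=n-k-d$. We have $s\geq1$, since otherwise $M$ would be a torus. At a point with $s$-dimensional isotropy, the identity component acts faithfully on a slice of dimension $2s+d$, so the slice is $\C^s\oplus\R^d$. Thus $W$ has a face of codimension $s$ and dimension $d$, and no face of smaller dimension. So Theorem \ref{morse} applies.

Define the \emph{rank} of a face $Q$ to be $\dim Q-d$. Faces of rank $0$ are \emph{vertices}, and faces of rank $1$ are \emph{edges}. By Part 2 of Theorem \ref{morse}, every face contains a vertex. The faces through a vertex correspond to the subsets of the $s$ edges at that vertex.

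If $Q$ has rank at least two, then each of its handles has $\dim V_+\geq2$. Turning the handle decomposition upside down, we find that
\begin{equation}\label{bdry}
\partial W_Q\text{ is connected, and }\pi_1(\partial W_Q)\to\pi_1(W_Q)\text{ is onto.}
\end{equation}

\subsection{Step 1: Singular orbits}

\begin{definition}[{\bf Cube}]
A face is a \emph{cube} if it is diffeomorphic, as a $T$-manifold with corners, to $T\times_H(D^2)^m$, where $m\geq2$ and $H\subset T^m$ is the kernel of a character $\prod t_j^{a_j}$ with all $a_j\neq0$. The orbit $T\times_H\{0\}$ is its \emph{center}.
\end{definition}

A cube has rank $m$ and a single vertex. Its edges are disks with at most one cone point, and its faces of rank at least two are cubes.

\begin{proposition}\label{cube}
Let $L\subset T$ be a non-trivial subtorus, and let $N$ be a component of $W_Q^L$ that does not meet $\partial W_Q$. Then $d=1$, and $Q$ is a cube with center $N$.
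\end{proposition}

\begin{proof}
We work in the chamber $W_Q$. Let $x$ lie on a principal orbit of $N$, let $H=T_x$, and let $V$ be the normal space of $N$ at $x$. Then $H$ acts faithfully on $V$, and $V^{H^0}=0$. So we may identify $V$ with $\C^m$ in such a way that $H$ acts by characters whose differentials are all positive on one element of $\ft_x$. No circle fixes a subspace of codimension two, so $\dim H\leq m-1$.

Let $F_1,\dots,F_\ell$ be the facets of $W_Q$, and choose $v_j\in\up_j(x)$. By Lemma \ref{obtuse}, each $v_j$ is within $o(1)$ of $V$, and we replace it by its projection to $V$. By the same lemma, $\langle hv_i,v_j\rangle\leq o(1)$ for $h\in H$ and $i\neq j$. This function of $h$ has mean zero, so its $L^1$-norm and its Fourier coefficients are $o(1)$. Hence the Hermitian products satisfy
\begin{equation}\label{herm}
(\pi v_i,v_j)=o(1)\qquad(i\neq j)
\end{equation}
for each projection $\pi$ onto a weight space. In particular the $v_j$ are linearly independent over $\C$, and $\ell\leq m$.

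On the other hand, $Q$ contains a vertex, so
\[
\ell\geq\dim Q-d=\dim(N/T)+2m-\dim H-d\geq\dim(N/T)+m+1-d .
\]
We conclude that $d=1$, $N$ is an orbit, $\ell=m$, and $\dim H=m-1$.

By \eqref{herm}, each $\pi$ is almost diagonal in the almost unitary basis $v_1,\dots,v_m$. So $V$ is an orthogonal sum of invariant complex lines, with $v_j$ within $o(1)$ of the $j$-th line. Since the $v_j\in\up_j(x)$ were arbitrary and $\up_j(x)$ is $H$-invariant, $\up_j(x)$ is within Hausdorff distance $o(1)$ of the unit circle in that line. Thus $H\subset T^m$ is the kernel of a character. All exponents of this character are non-zero, because $H$ contains no coordinate circle.

Let $\rho_j=u_j(x)-u_j$. For $z\in V$ of bounded length, Part 1 of Lemma \ref{obtuse} gives $\rho_j(\exp_xz)\geq|z_j|-o(1)|z|$. So $\max_j\rho_j(y)\geq|xy|/(2\sqrt m)$ within bounded distance. By Lemma \ref{indep} and (F2), the sets $K_t=\{\tilde\rho_j\leq t\text{ for all }j\}$ are diffeomorphic for $t_0\leq t\leq2$. Here $t_0>0$ may be taken as small as we like. The set $K_2$ is $W_Q$ with finite collars attached.

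As $z\to0$ along a ray in $V$, the directions in $\up_j(\exp_xz)$ accumulate only at those $v\in\up_j(x)$ that maximize $\langle v,z\rangle$. So for small $t_0$, and after rescaling by $1/t_0$, the function $\tilde\rho_j$ is within $o(1)$ of $|z_j|$ on $K_{2t_0}$. It is also $C^1$-close to $|z_j|$ wherever $|z_j|\geq t_0/2$. Interpolating linearly between $\tilde\rho_j$ and $|z_j|$ and using (F2) again, we obtain $K_{t_0}\cong T\times_H(D^2)^m$.
\end{proof}

Applying this to a minimal face that meets a given component, we see that \emph{every component of $W_Q^L$ contains the center of a cube in $Q$}.

\begin{corollary}\label{dzero}
If $d=0$, then $T$ acts freely on $W$, and every face is $T\times D^q$ after rounding corners.
\end{corollary}

\begin{proof}
There are no singular orbits. By \eqref{pi1} and Lemma \ref{tube}, $W$ is a tube about a principal orbit, so the action is free. By Theorem \ref{morse}, each face is a single $0$-handle.
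\end{proof}

\subsection{Step 2: The face poset}
If $d=0$, all edges are intervals. Let $d=1$. Vertices and edges have no singular orbits, by Proposition \ref{cube}. By orientability, each vertex $\sigma$ is a circle with $W_\sigma\cong T\times S^1$.

Each edge is an orientable $2$-orbifold with geodesic boundary, curvature $\geq-\kappa^2$, and bounded diameter, hence bounded area. A negative Euler characteristic of such an orbifold is at most $-1/6$. So by the Gauss--Bonnet theorem, an edge is an annulus without cone points, a disk with at most one cone point, or a disk with two cone points of order two.

In both cases, we call an edge \emph{full} if it has two vertices, and a \emph{half-edge} if it has one.

\begin{lemma}\label{ranktwo}
The boundary of a face of rank two is either a cycle of at most four full edges, or a chain consisting of two half-edges and at most one full edge between them.
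\end{lemma}

\begin{proof}
By \eqref{bdry} the boundary is a cycle or a chain. It suffices to show that if $e_1,e_2$ are the edges of the face at a vertex $\sigma$, then every other edge $e$ of the face meets $e_1\cup e_2$. If not, double the face successively along the at most two edges adjacent to $e$. The resulting chamber still has the face $\sigma$, and it has a closed facet of dimension $d+1$ made of copies of $e$. This contradicts Part 2 of Theorem \ref{morse}.
\end{proof}

By \eqref{bdry} and induction on the rank, any two vertices of a face are joined by full edges of that face. A full edge $e$ gives a bijection between the edges at its two ends: it matches $e$ with itself, and matches two other edges if they span the same face together with $e$. We call this \emph{transport} along $e$. By Lemma \ref{ranktwo}, transport takes half-edges to half-edges.

A half-edge $h$ at $\sigma$ determines the facet $F_h$ through $\sigma$ that does not contain $h$. This facet contains all full edges at $\sigma$, and it is unchanged by transport. So the half-edges at all vertices are labeled by one set $E$, and each $F_h$ contains every vertex.

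Let $A=\bigcap_{h\in E}F_h$, with $A=X$ if $E=\emptyset$. This is a single face, and its edges are exactly the full edges. The intersection of $A$ with any face is connected. We have proved the following.

\begin{proposition}\label{poset}
The faces of $X$ correspond, preserving inclusions, to the pairs $(A',I)$, where $A'$ is a face of $A$ and $I\subset E$. The face $(A',I)$ is spanned at any vertex of $A'$ by $A'$ and the half-edges in $I$.
\end{proposition}

Let $B(A')$ be the $2$-complex with one $j$-cell for each face of $A'\subset A$ of rank $j\leq2$. The developing argument in the next lemma is that of Goertsches and Wiemeler \cite{GoW}.

\begin{lemma}\label{develop}
Suppose that $B(Q)$ is a sphere for every face $Q\subset A'$ of rank three. Then there is a covering $P^{(2)}\to B(A')$ by the $2$-skeleton of a product polytope $P$, which maps the boundary of each $3$-cell onto some $B(Q)$. If $B(A')$ is simply connected, then $A'$ and $P$ have isomorphic face posets.
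\end{lemma}

\begin{proof}
The \emph{type} of a pair of edges at a vertex is the number of sides of the $2$-cell that they span. Proposition \ref{five} shows three things. Being equal or of type less than four is an equivalence relation on the edges at a vertex. All pairs in one class have the same type. Finally, transport preserves types.

So there are a product polytope $P$ and a type-preserving bijection from the edges at a vertex of $P$ to the edges at a vertex of $A'$. Using transport on both sides, every edge path in $P$ determines an edge path in $A'$, together with such a bijection at its end.

The boundary of a $2$-cell of $P$ gives a closed path, because the types agree. The bijection returns to itself, because transport around a $2$-cell fixes each edge transverse to that cell. Since $P^{(2)}$ is simply connected, we obtain a well-defined map, and it is a covering. For the last statement, note that the edges of a face are obtained from its edges at one vertex by repeated transport.
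\end{proof}

\begin{corollary}\label{dzeroposet}
If $d=0$, then $X=A$ has the face poset of a product polytope.
\end{corollary}

\begin{proof}
By Corollary \ref{dzero}, all faces are disks, so $B(X)$ is the $2$-skeleton of a cell decomposition of a disk.
\end{proof}

For the rest of this section $d=1$.

\subsection{Step 3: The isotropy groups}

\begin{lemma}\label{arc}
Let $S$ be a cube whose center has isotropy group $H$, and let $S$ be a facet of $Q$. Either $Q$ is a cube, or the component of $W_Q^{H^0}$ through the center of $S$ projects to an arc. In the second case, the arc ends at the center of another facet of $Q$, which is a cube with the same group $H$.
\end{lemma}

\begin{proof}
The component is an orientable manifold of cohomogeneity one with non-empty boundary. So its orbit space is an arc, whose other end is either a boundary orbit or an orbit with larger isotropy dimension. In the first case, apply Proposition \ref{cube} to the facet containing that orbit. In the second case, apply it to $Q$.
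\end{proof}

Let $e$ be a full edge from $\sigma$ to $\sigma'$, and let $(\sigma,J)$ be a cube. Among $(e,J)$ and its facets, only $(\sigma,J)$ and $(\sigma',J)$ have a single vertex. So Lemma \ref{arc} shows that $(\sigma',J)$ is a cube, and that the two centers are joined by an arc of constant isotropy. In particular, whether $(\sigma,J)$ is a cube does not depend on $\sigma$.

Fix $\sigma$ and identify $H_1(W_\sigma;\R)$ with $\ft\oplus\R$. If a face has no singular orbits, then $\ft$ injects into its first real homology, as one sees from its graph of orbits. For a half-edge $h$, the kernel of $H_1(W_\sigma;\R)\to H_1(W_h;\R)$ is therefore spanned by a unique vector $(\lambda_h,1)$. We observe the following.

\begin{itemize}
\item If $(\sigma,J)$ is a cube, then these kernels are spanned by the coordinate circles of $T^m$. So the $\lambda_h$, $h\in J$, are affinely independent, and their differences span the Lie algebra of $H$.
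\item If $(\sigma,\{h,h'\})$ is not a cube, then it has no singular orbits. So $\lambda_h=\lambda_{h'}$.
\end{itemize}

Partition $E$ into \emph{classes} $E_1,\dots,E_r$ according to the value of $\lambda_h$.

\begin{lemma}\label{classes}
For $|J|\geq2$, the face $(\sigma,J)$ is a cube if and only if $J$ meets each class at most once.
\end{lemma}

\begin{proof}
Suppose that $(\sigma,J)$ is a cube and that $\lambda_h$ is not in the affine span of the $\lambda_j$, $j\in J$. Then no other facet of $(\sigma,J\cup\{h\})$ can be a cube with the same $H^0$. By Lemma \ref{arc}, $(\sigma,J\cup\{h\})$ is a cube. By induction, $(\sigma,J)$ is a cube exactly when the $\lambda_j$ are affinely independent.

It remains to exclude a minimal affinely dependent set $J$ with $|J|\geq3$. In that case $Q=(\sigma,J)$ is not a cube, but all of its facets are. Let $p_j$ be the center of $(\sigma,J\setminus\{j\})$. By Lemma \ref{arc} the $p_j$ are paired off by arcs. So $|J|\geq4$, and we may suppose that $p_1$ is paired with $p_2$.

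The space $Q$ is obtained from $\sigma$ by attaching its other faces in order of rank. The half-edges are disks, so \eqref{bdry} shows that $Q$ is simply connected. Hence its graph $\mathcal G$ is a tree.

For $i=1,2$, let $L_i$ be the identity component of the isotropy group of the center of the cube $(\sigma,J\setminus\{i,3\})$. The fixed point set of $L_i$ in a cube is connected. So the component of $W_Q^{L_i}$ through this center contains $p_3$ and $p_i$, and hence also the arc $p_1p_2$.

The intersection of two subtrees is connected. So $p_1$ and $p_3$ lie in the same component of the fixed point set of $L_1L_2$. The sets $J\setminus\{1,3\}$ and $J\setminus\{2,3\}$ overlap, so $L_1L_2$ is the identity component of the isotropy group of $p_3$. But then that component is the arc at $p_3$, which does not contain $p_1$. This is a contradiction.
\end{proof}

\begin{lemma}\label{unique}
Let $Q=(A',I)$, let $\sigma$ be a vertex of $A'$, and let $J\subset I$ contain one element of each class that $I$ meets. If $|J|\leq1$, then $W_Q$ has no singular orbits. If $|J|\geq2$, then the center of $(\sigma,J)$ lies in every component of $W_Q^L$, for every non-trivial subtorus $L$.
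\end{lemma}

\begin{proof}
Each component contains the center of a cube $(\sigma',J')\subset Q$. Moving along full edges, we may take $\sigma'=\sigma$. Suppose that $h\in J'\setminus J$, and let $h_0\in J$ be in the class of $h$. By Lemma \ref{classes}, the only cubes among $(\sigma,J'\cup\{h_0\})$ and its facets are $(\sigma,J')$ and the facet in which $h_0$ replaces $h$. Their centers are joined by an arc, by Lemma \ref{arc}. So we may assume that $J'\subset J$. Finally, the fixed point set of $L$ in the cube $(\sigma,J)$ is connected and contains the center.
\end{proof}

Now apply Lemma \ref{tube} to $W$, using \eqref{pi1}. If $r\leq1$, we find that $T$ acts freely on $W$. If $r\geq2$, we find that $W$ is a tube whose slice is the sum of a trivial representation and the representation $\C^r$ of a cube of rank $r$. In the latter case, non-trivial finite isotropy occurs exactly where a single coordinate $z_j$ vanishes and $|a_j|>1$. We draw three conclusions.

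\begin{itemize}
\item[(a)] Every half-edge is a disk with at most one cone point. Indeed, either the action is free or the half-edge lies in a cube.
\item[(b)] If the action on $W$ is not free, then some half-edge has a cone point.
\item[(c)] In a face $Q$ without singular orbits, each isotropy group acts by rotating a single plane. So $Q$ is an orientable topological manifold built from $0$- and $1$-handles. Its \emph{cone set}, the image of the non-principal orbits, is a submanifold of codimension two. Each component of the cone set corresponds to a subgraph of $\mathcal G$.
\end{itemize}

By Lemma \ref{unique}, (c) applies to all faces $(A',I)$ with $|I|\leq1$. For such a face, $\pi_1(Q)$ is free, and $\pi_1(\partial Q)\cong\pi_1(Q)$ if $\dim Q\geq4$.

\subsection{Step 4: The face $A$}

\begin{proposition}\label{faceA}
The set $E$ is non-empty, $T$ acts freely on $W_A$, and $A$ has the face poset of a product polytope. Each face $A'$ of $A$ is diffeomorphic to $S^1\times D^q$ after rounding corners, and each of its vertices generates $\pi_1(A')$.
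\end{proposition}

\begin{proof}
\emph{Faces of rank two.} By Lemma \ref{ranktwo} and (c), a face $S\subset A$ of rank two is a solid torus. Its boundary is divided into $\ell$ parallel annuli, with $2\leq\ell\leq4$. We claim that its vertices are not meridians.

Suppose that they are, and double $S$ successively along its $\ell$ facets. Rotating the meridian disks gives a topological circle action on the result. The quotient is a surface with $2^\ell$ holes, so the fundamental group surjects onto a non-abelian free group. A cover of bounded degree then has curvature $\geq-\kappa^2$ and bounded diameter, but needs more generators than (F3) allows. This proves the claim.

Consequently, for each face $A'$ of $A$, the union $A'_2$ of its faces of rank at most two is Seifert fibered over $B(A')$, with the vertices as regular fibers. By (c), $\pi_1(A'_2)=\pi_1(A')$.

\smallskip
\emph{The action on $W_A$ is free.} Suppose not, and let $S$ be a minimal face of $A$ that meets the cone set. By Part 2 of Theorem \ref{morse}, $S$ has rank two. Its cone set contains a circle $c$, which is non-zero in $H_1(S)$ by (c).

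By (b), some half-edge $(\sigma,\{h\})$ has a cone point. For each full edge $e$, the face $(e,\{h\})$ is a ball by (c), and its cone set is a $1$-manifold. So the disk $(\sigma',\{h\})$ has exactly one cone point for every vertex $\sigma'$.

Consider the four-dimensional face $Q=(S,\{h\})$. Its boundary is the union of $S$ and a solid torus $S'$ whose meridian disks are the half-edges. The cone set of $S'$ therefore contains a circle $c'$ that is non-zero in $H_1(S')$.

The vertices are not meridians of $S$, so $\pi_1(\partial Q)$ is finite. By (c), $Q$ is a ball and the components of its cone set are disks. Thus $c$ and $c'$ bound disjoint disks in $Q$. But they have non-zero linking number in $\partial Q=S\cup S'$, a contradiction.

It follows that every face $A'$ of $A$ is itself a chamber for the trivial group, and is smoothly built from $0$- and $1$-handles.

\smallskip
\emph{Faces of rank three.} Let $Q\subset A$ have rank three. Then $\partial Q$ is Seifert fibered and is a connected sum of copies of $S^1\times S^2$. So it is $S^3$ or $S^1\times S^2$, and the base $B(Q)$ is a sphere; see \cite{Or}.

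Suppose that $\partial Q=S^3$, so that $Q$ is a ball. If some facet $S$ of $Q$ misses a vertex, then the double of $Q$ along $S$ is a chamber with a one-dimensional face. It has $H_2\cong H_1(S)\neq0$, which contradicts Theorem \ref{morse}. If every facet contains every vertex, then $Q$ has exactly three facets, all of them solid tori. This contradicts Theorem \ref{hopf}. Hence $\partial Q=S^1\times S^2$, and its Seifert fibration has Euler number zero.

\smallskip
\emph{All faces.} Pull back $A_2'\to B(A')$ by the covering $P^{(2)}\to B(A')$ of Lemma \ref{develop}. Since $P^{(2)}$ is simply connected, we can orient the fibers coherently and choose a section over the $1$-skeleton. Over the boundary of a $2$-cell $c$, this section is rationally homologous in the corresponding solid torus to $\epsilon(c)$ times the fiber, with $\epsilon(c)\in\Q$.

The vanishing of the Euler numbers says that $\epsilon$ is a cocycle on $P$. It is therefore a coboundary, and the pullback has a rational first cohomology class that is non-zero on the fiber. So a vertex $\sigma$ has infinite order in $\pi_1(A')$. It generates a normal subgroup of this free group, so $\pi_1(A')\cong\Z$ and $A'\cong S^1\times D^q$.

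Since $X$ is simply connected, $A\neq X$, and we can choose $h\in E$. By (c), the fundamental group of $Q=(A',\{h\})$ is that of the union of its faces of rank at most two. This union is obtained from $A'_2$ by attaching a disk to each vertex, and then attaching $3$-balls. So $\pi_1(Q)\cong\pi_1(A')/\langle\sigma\rangle$. This group is both finite and free, so it is trivial.

Hence $\sigma$ generates $\pi_1(A')$. In particular $B(A)$ is simply connected, and Lemma \ref{develop} completes the proof.
\end{proof}

\begin{corollary}\label{tubes}
Let $Q=(A',I)$ with $I\neq\emptyset$, and let $\sigma$ and $J$ be as in Lemma \ref{unique}. Then $W_Q$ is a tube with the same core isotropy as the tube $W_{(\sigma,J)}$.
\end{corollary}

\begin{proof}
We obtain $W_Q$ from $W_{A'}$ by attaching its remaining faces in order of rank. By (a) and \eqref{bdry}, the map $\pi_1(W_{A'})\to\pi_1(W_Q)$ is onto. By Proposition \ref{faceA}, so is $\pi_1(W_\sigma)\to\pi_1(W_Q)$. The latter map factors through $W_{(\sigma,J)}$, which retracts onto its core. Now apply Lemmas \ref{unique} and \ref{tube} to this core.
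\end{proof}

\section{The Proof of Theorem \ref{main}}\label{s6}

We identify $W$ with a linear model, and then recover $M$ by collapsing the circles $C_F$.

\subsection{The Model}
By Corollary \ref{dzeroposet} and Proposition \ref{faceA}, $A$ has the face poset of a product polytope $P$. Fix a vertex $\sigma$ and a set $J\subset E$ containing one element of each class. Put $Q_0=(\sigma,J)$. Then
\begin{equation}\label{start}
W_{Q_0}\cong T\times_H(D^2)^r
\end{equation}
for a subgroup $H\subset T^r$. If $r\geq2$, this is Lemma \ref{classes}. If $d=1$ and $r=1$, or if $d=0$ and $r=0$, the action on $W$ is free and $H$ is trivial. In all cases $\dim H=r-d$.

For each class, let
\[
R_i=\{(z,x)\in\C\times[0,\infty)^{E_i}:|z|^2+|x|^2=1\},
\]
with the circle acting on $z$. Define
\[
W'=T\times_H\bigl(P\times R_1\times\dots\times R_r\bigr).
\]
To a face $(A',I)$ of $W$ we associate the face of $W'$ that lies over $A'\subset P$ and has $x_h=0$ for $h\notin I$. By Proposition \ref{poset}, this is an isomorphism of face posets.

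If $I\neq\emptyset$, the face of $W'$ is a tube. Its core isotropy is the intersection of $H$ with the coordinate subtorus indexed by the classes that $I$ meets. If $I=\emptyset$, the action on the face is free, with orbit space $A'\times(S^1)^d$.

\begin{proposition}\label{model}
There is an equivariant diffeomorphism $W\to W'$ that matches corresponding faces.
\end{proposition}

\begin{proof}
Let $Q'$ be a facet of a face $Q$, and let $Y$ be the closure of $\partial W_Q\setminus W_{Q'}$. Round those corners of $W_Q$ that are not contained in $W_{Q'}$. We call the pair $(Q',Q)$ \emph{trivial} if the result is equivariantly diffeomorphic to a pinched collar
\[
\{(y,t)\in Y\times\R:0\leq t\leq\phi(y)\},
\]
with $Y$ at $t=0$, where $\phi$ is an invariant boundary defining function for $Y$. Two kinds of pairs are trivial, both in $W$ and in $W'$.

\smallskip
(i) \emph{$W_Q$ and $W_{Q'}$ are tubes with the same core isotropy $K$.} Write $W_Q=T\times_KD(V)$. The core of $W_{Q'}$ is then the orbit of a point of $S(V^K)$, and $W_{Q'}$ is an invariant tubular neighborhood of it in $T\times_KS(V)$. By uniqueness of such neighborhoods, $W_{Q'}$ is isotopic to the bundle of hemispheres about that orbit. So the pair is trivial.

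\smallskip
(ii) \emph{$d=1$ and $Q\subset A$.} By Proposition \ref{faceA}, $W_Q\cong T\times S^1\times D^q$, and $Q'\subset S^1\times S^{q-1}$ is a tubular neighborhood of a circle generating $\pi_1(Q)$. We need this circle to be standard up to a diffeomorphism of $Q$. This is clear for $q\leq2$, and follows from general position for $q\geq4$. For $q=3$, the complement of $Q'$ in $\partial Q$ is a circle bundle over a disk. So we have a genus one Heegaard splitting of $S^1\times S^2$, and this is unique up to isotopy \cite{Wal}.

\smallskip
Next we collapse the face poset to $Q_0$ through trivial pairs. Each $\Delta^a$ and each $\Sigma^b$ collapses, as a cell complex, to any given vertex. So $P$ collapses to $\sigma$. For each elementary collapse $(A'',A')$ in turn, remove the pairs
\[
\bigl((A'',I),(A',I)\bigr),\qquad I\subset E,
\]
in order of decreasing $|I|$. This leaves the faces $(\sigma,I)$. Then take each $h\in E\setminus J$ in turn, and let $h_0\in J$ be in its class. Remove the remaining pairs
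\[
\bigl((\sigma,I),(\sigma,I\cup\{h_0\})\bigr),\qquad h\in I,\quad h_0\notin I,
\]
again in order of decreasing $|I|$. This leaves $Q_0$ and its faces. By Corollaries \ref{dzero} and \ref{tubes}, every pair removed is of type (i) or (ii).

Choose compatible invariant collars on $W$ and $W'$. We start with the diffeomorphism \eqref{start}, made a product in the collars, and add the pairs back in reverse order. When we reach $(Q',Q)$, the map is already defined on $Y$. It extends to a neighborhood of $Y$ in $W_Q$ as a product in the collars, and this extension is compatible with rounding the corners.

Both $W_Q$ and $W'_Q$ are pinched collars on $Y$. So the map on $Y$ extends to a diffeomorphism $W_Q\to W'_Q$ that takes $W_{Q'}$ to $W'_{Q'}$. By uniqueness of collars, we may arrange that it agrees with the given extension near $Y$ and is a product near $W_{Q'}$. It is then also a diffeomorphism of the manifolds with their original corners. After the last pair we have the required diffeomorphism.
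\end{proof}

\subsection{The Conclusion}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Write $P=\prod\Delta^{a_j}\times\prod\Sigma^{b_j}$ and $n_i=|E_i|$, and let
\[
\cZ=\prod_j S^{2a_j+1}\times\prod_j S^{2b_j}\times\prod_{i=1}^rS^{2n_i+1}.
\]
The standard maximal torus acting on $\cZ$ splits as $\mathbb T=T_1\times T^r$. Here $T^r$ rotates one complex coordinate in each of the last $r$ factors, and $T_1$ has one circle for each facet of $W'$. The manifold $\cZ$ is obtained from $T_1\times P\times\prod R_i$ by collapsing these circles over the corresponding facets.

Let $\lambda:T_1\to T$ map the circle of each facet $F$ isomorphically onto $C_F$, and define $\mu:T_1\times H\to T$ by $\mu(t,h)=\lambda(t)h$. Proposition \ref{model} shows that
\[
M\cong T\times_{T_1\times H}\cZ .
\]
The group $T_1\times H$ acts freely on $T\times\cZ$, because the product of the circles $C_F$ acts freely wherever the corresponding facets meet.

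Thus $M$ fibers over the torus $T/\operatorname{im}\mu$. Since $M$ is simply connected, $\mu$ is onto. So $M\cong\cZ/T'$, where $T'=\ker\mu$ acts freely and linearly. The group $\pi_1(M)$ surjects onto $\pi_0(T')$, so $T'$ is a torus. Finally, $T\cong(T_1\times H)/T'$ acts as a subtorus of $\mathbb T/T'$.

All factors of $\cZ$ have dimension at least three. Since $\sum a_j+\sum b_j+\sum n_i=n-k-d$, we have
\[
n\leq\dim\cZ\leq3(n-k-d).
\]
This proves Part 2 and the upper bound in Part 1. The lower bound holds because $T$ has an isotropy group of dimension $n-k-d$.

The torus $\mathbb T/T'$ has dimension $k+r-\dim H=k+d$. Its action on $\cZ/T'$ is effective and locally standard, and its orbit space $P\times\prod\Delta^{n_i}$ has a vertex. So this action is isotropy-maximal, which proves Part 3.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} S. Bartel, \emph{Maximal symmetry rank and almost non-negative curvature in low dimensions}, arXiv:2609.19110.

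\bibitem{BM} Ya. V. Bazaikin and I. V. Matvienko, \emph{On four-dimensional $T^2$-manifolds of positive Ricci curvature}, Siberian Math. J. \textbf{48} (2007).

\bibitem{Br} G. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{BGP} Yu. Burago, M. Gromov, and G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992).

\bibitem{DES} Z. Dong, C. Escher, and C. Searle, \emph{Almost isotropy-maximal manifolds of non-negative curvature}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{ES} C. Escher and C. Searle, \emph{Torus actions, maximality, and non-negative curvature}, J. Reine Angew. Math. \textbf{780} (2021).

\bibitem{GoW} O. Goertsches and M. Wiemeler, \emph{Non-negatively curved GKM orbifolds}, Math. Z. \textbf{300} (2022).

\bibitem{GrW} R. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979).

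\bibitem{Gro} M. Gromov, \emph{Almost flat manifolds}, J. Differential Geom. \textbf{13} (1978).

\bibitem{GWY} K. Grove, B. Wilking, and J. Yeager, \emph{Almost non-negative curvature and rational ellipticity in cohomogeneity two}, Ann. Inst. Fourier \textbf{69} (2019).

\bibitem{HS} J. Harvey and C. Searle, \emph{Almost non-negatively curved 4-manifolds with torus symmetry}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\bibitem{Kap1} V. Kapovitch, \emph{Regularity of limits of noncollapsing sequences of manifolds}, Geom. Funct. Anal. \textbf{12} (2002).

\bibitem{Kap2} V. Kapovitch, \emph{Restrictions on collapsing with a lower sectional curvature bound}, Math. Z. \textbf{249} (2005).

\bibitem{Kap3} V. Kapovitch, \emph{Perelman's stability theorem}, Surveys in Differential Geometry XI, International Press, 2007.

\bibitem{Or} P. Orlik, \emph{Seifert Manifolds}, Lecture Notes in Math. 291, Springer, 1972.

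\bibitem{Per} G. Perelman, \emph{Elements of Morse theory on Aleksandrov spaces}, St. Petersburg Math. J. \textbf{5} (1994).

\bibitem{Pet} A. Petrunin, \emph{Semiconcave functions in Alexandrov's geometry}, Surveys in Differential Geometry XI, International Press, 2007.

\bibitem{Ri} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968).

\bibitem{Spi} W. Spindeler, \emph{$S^1$-actions on 4-manifolds and fixed point homogeneous manifolds of nonnegative curvature}, thesis, arXiv:1510.01548.

\bibitem{Wal} F. Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology \textbf{7} (1968).

\bibitem{Was} A. Wasserman, \emph{Equivariant differential topology}, Topology \textbf{8} (1969).

\bibitem{Wie} M. Wiemeler, \emph{Torus manifolds and non-negative curvature}, J. London Math. Soc. \textbf{91} (2015).

\bibitem{Wie2} M. Wiemeler, \emph{Torus actions, almost non-negative curvature and fundamental groups}, arXiv:2608.27249.

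\bibitem{Yam} T. Yamaguchi, \emph{Collapsing 4-manifolds under a lower curvature bound}, arXiv:1205.0323.

\end{thebibliography}

\end{document}
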